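\documentclass[final]{elsarticle}
\usepackage[top=2.5cm, bottom=2.5cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\trace}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\da}{\downarrow}
\newcommand{\ua}{\uparrow}

\begin{document}

\begin{frontmatter}

\title{\textbf{Lieb's Concavity Theorem for Roots of Matrix Convex Equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\PP$ be a function of several matrices that satisfies the operator Jensen inequality and is negative definite somewhere on each ray. We prove that the roots $t$ of $\det\PP(A_1/t,\dots,A_m/t)=0$ fall into two groups, and that at every point each group is supported, root by root, by the eigenvalues of a single linear pencil. Every monotone convex symmetric function of the lower roots is therefore jointly convex, and every monotone concave symmetric function of the upper roots is jointly concave. The concavity theorems of Lieb, Epstein and Huang and the convexity theorems of Ando and Carlen--Lieb are special cases, as is the Carlen--Frank--Lieb conjecture proved by Zhang. None of them is used in the proof. We also extend Zhang's theorem to arbitrary positive maps and all unitarily invariant norms. Finally we prove two converses. An increasing function can replace the logarithm in Lieb's theorem if and only if it is operator concave. In each dimension $n\geq2$, we find all symmetric functions $\phi$ and exponents with $pq(p+q)\neq0$ for which $\phi(B^{\frac q2}K^*A^pKB^{\frac q2})$ is jointly concave, or jointly convex, for all invertible $K$.
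\end{abstract}

\begin{keyword}
Lieb's concavity theorem, matrix convexity, linear pencils, symmetric forms, hyperbolic polynomials.
\MSC[2010] 47A63, 15A42, 15A22
\end{keyword}

\end{frontmatter}

\section{Introduction}

Lieb \cite{Lieb} proved that the functions
\begin{equation}\label{eqt:Lieb}
(A,B)\ \longmapsto\ \trace[K^*A^pKB^q]\qquad\text{and}\qquad A\ \longmapsto\ \trace[\exp(H+\log A)]
\end{equation}
are concave on positive definite matrices, the first one for $p,q\geq0$ with $p+q\leq1$. These two facts underlie the strong subadditivity of quantum entropy \cite{LiebRuskai} and Tropp's matrix concentration inequalities \cite{Tropp}. Much later work has asked how far they extend. Most of it concerns the matrix
\begin{equation}\label{eqt:M}
M_{p,q}(A,B)=\big(B^{\frac q2}K^*A^pKB^{\frac q2}\big)^{\frac1{p+q}},
\end{equation}
which is homogeneous of degree one in $(A,B)$.

One line of work varies the exponents. Hiai \cite{Hiai1,Hiai2}, building on the method of Epstein \cite{Epstein}, showed that $\trace[M_{p,q}]$ is concave for $0\leq p,q\leq1$. In the range $1\leq p\leq2$, $-1\leq q\leq0$ it is convex. This was proved by Ando \cite{Ando} for $p+q=1$ and by Carlen and Lieb \cite{CarlenLieb} for $q=0$. The general case was conjectured by Carlen, Frank and Lieb \cite{CFL} and proved by Zhang \cite{Zhang}, which settled the data processing problem for the $\alpha$-$z$ R\'enyi divergences. A second line of work replaces the trace. Hiai \cite{Hiai1,Hiai2} treated norms and anti-norms in several cases. Huang \cite{Huang} showed that the trace in Lieb's theorems can be replaced by any monotone concave symmetric function of the eigenvalues. He wrote the sum of the $k$ smallest eigenvalues as an infimum of traces and then applied the trace inequality.

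In this paper we show that powers, logarithms and the trace are all inessential. The eigenvalues of $\exp(H+\log A)$ and of $M_{p,q}(A,B)$ are the solutions $t$ of
\[
\det\big[H+\log(A/t)\big]=0\qquad\text{and}\qquad\det\big[K^*(A/t)^pK-(B/t)^{-q}\big]=0 .
\]
In the ranges above, each bracket is an operator concave or operator convex function evaluated at $(A/t,B/t)$. We prove that this is all that is needed. For an \textbf{arbitrary matrix convex function $\PP$} that is negative definite somewhere on each ray, the lower roots $a_1(x)\geq\dots\geq a_n(x)$ of $\det\PP(x/t)=0$ have the following property. For each $x_0$ there is a linear map $\Lambda$ into the Hermitian matrices such that
\[
a_i(x)\geq\lambda^\da_i(\Lambda(x))\quad\text{for all $x$ and all $i$, with equality at $x=x_0$.}
\]
The upper roots satisfy the reverse inequality. Convexity questions about the roots thus become questions about eigenvalues of sums of Hermitian matrices. The concave and the convex theorems get the same short proof, and they extend to any number of matrices, each entering through its own operator convex function.

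We complement this with three results. We prove that $M_{p,q}$ is convex under every unitarily invariant norm in the whole Carlen--Frank--Lieb range, even when $A^p$ and $B^q$ are passed through maps that are only positive. To our knowledge, this generality is new even for the trace. We prove that operator convexity is necessary in the main theorem. And we give a complete list of the pairs of exponents and symmetric functions for which the theorem of Lieb and Huang, or its convex counterpart, holds.

Several ingredients are classical. Supporting a matrix convex object by a linear pencil is the idea of the Hahn--Banach theorem of Effros and Winkler \cite{EffrosWinkler}. What we add is the choice of base point, namely the direct sum of the points $x_0/t_i$ over the roots $t_i$. Counting roots by inertia is standard for nonlinear eigenvalue problems, a theory that goes back to Duffin \cite{Duffin}. The use of the Helton--Vinnikov theorem to transfer eigenvalue inequalities to hyperbolic polynomials is due to Gurvits \cite{Gurvits}. Inequalities between unitary orbits originate with Thompson \cite{Thompson} and are surveyed in \cite{BourinLee}. They are also the subject of a recent preprint of Zhou \cite{Zhou}, which may overlap with the power function cases of Corollary \ref{cor:Forms}. We claim no priority for those cases.

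\subsection*{Outline}
Section \ref{sec:Results} sets up the notation, defines the roots and states the results. Section \ref{sec:Inertia} contains the two lemmas behind the main theorem. Section \ref{sec:Proofs} contains the proofs of the theorems.

\section{Notations and Main Results}\label{sec:Results}

\subsection{General conventions}
We write $\HH^n$, $\HH^n_+$ and $\HH^n_{++}$ for the Hermitian, positive semidefinite and positive definite matrices of size $n$, and $\preceq$ for the L\"owner order. The eigenvalues of $A\in\HH^n$ are $\lambda^\da_i(A)$ in decreasing order and $\lambda^\ua_i(A)$ in increasing order. The number of positive eigenvalues is $n_+(A)$. We use two standard facts. First, $A\preceq Z^*BZ$ implies $n_+(A)\leq n_+(B)$. Second, if $\lambda^\da_i(A)\leq\lambda^\da_i(B)$ for all $i$, then $A\preceq UBU^*$ for some unitary $U$.

As in \cite{Huang}, a \emph{symmetric form} is a permutation invariant function $\phi$ on $\mathbb R^n_+$ or $\mathbb R^n_{++}$, and $\phi(A)$ is its value at the eigenvalues of $A$. \emph{Monotone} means nondecreasing in each variable. If $\phi$ is monotone, convex or concave, then so is its extension to matrices \cite{Davis}, \cite[Proposition 2.3]{Huang}.

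\subsection{Completely convex maps and their roots}
Fix sizes $n_1,\dots,n_m$ and let $\Omega=\Omega_1\times\dots\times\Omega_m$, where each $\Omega_j$ is $\HH^{n_j}_{++}$ or $\HH^{n_j}$. This is an open convex cone in $\mathcal V=\HH^{n_1}\times\dots\times\HH^{n_m}$. Let $\Omega^{(k)}$ be the same cone with each $n_j$ replaced by $kn_j$. We view a matrix of size $kN$ as a $k\times k$ array of blocks of size $N$. For $C\in\mathbb C^{k\times l}$ we abbreviate $(C\otimes I_N)^*X(C\otimes I_N)$ to $C^*XC$, and we apply this to tuples entry by entry.

\begin{definition}\label{def:CC}
A map $\PP:\Omega\to\HH^n$ is \textbf{completely convex} if there are maps $\PP_k:\Omega^{(k)}\to\HH^{kn}$, $k\geq1$, with $\PP_1=\PP$, such that
\begin{equation}\label{eqt:Jensen}
\PP_k\Big(\sum_rC_r^*X_rC_r\Big)\preceq\sum_rC_r^*\,\PP_{k_r}(X_r)\,C_r
\end{equation}
for all finite families $X_r\in\Omega^{(k_r)}$, $C_r\in\mathbb C^{k_r\times k}$ with $\sum_rC_r^*C_r=I_k$.
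\end{definition}

If $f$ is operator convex, then $(A_1,\dots,A_m)\mapsto f(A_j)$ is completely convex. In this case \eqref{eqt:Jensen} is the operator Jensen inequality of Hansen and Pedersen \cite{HansenPedersen}. Constants are completely convex, and the class is closed under sums and under $\PP\mapsto K^*\PP K$. So it contains every map
\begin{equation}\label{eqt:Sum}
\PP(A_1,\dots,A_m)=H+\sum_lK_l^*f_l(A_{j_l})K_l,\qquad H\in\HH^n,\quad f_l\ \text{operator convex}.
\end{equation}
It also contains maps that do not separate the variables, such as $(X,B)\mapsto X^*B^{-q}X$ for $0\leq q\leq1$, where the square matrix $X$ is regarded as a pair of Hermitian matrices. Indeed, $X^*B^{-q}X$ is the least $Y$ with $\left(\begin{smallmatrix}B^q&X\\X^*&Y\end{smallmatrix}\right)\succeq0$, and this constraint is preserved by the combinations in \eqref{eqt:Jensen} because $x^q$ is operator concave.

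\begin{definition}\label{def:Roots}
A completely convex map $\PP$ is \textbf{admissible} if for every $x\in\Omega$ the interval
\[
J(x)=\{t>0:\ \PP(x/t)\prec0\}
\]
is nonempty. A \textbf{root} at $x$ is a number $t>0$ with $\det\PP(x/t)=0$, counted with multiplicity $\dim\ker\PP(x/t)$. It is a \textbf{lower root} if it lies below $J(x)$, and an \textbf{upper root} if it lies above $J(x)$.
\end{definition}

By Lemma \ref{lem:Count} there are at most $n$ roots of each kind. We list the lower roots as $a_1(x)\geq\dots\geq a_n(x)$, appending zeros if there are fewer than $n$. We list the upper roots as $b_1(x)\leq b_2(x)\leq\cdots$. The vectors $\bm a(x)$ and $\bm b(x)$ are homogeneous of degree one in $x$. Here are some examples.

\begin{enumerate}
\item $\PP=-H-\sum_jp_j\log A_j$, with $p_j\geq0$ and $\sum_jp_j=1$. Then $\bm b$ is the spectrum of $\exp(H+\sum_jp_j\log A_j)$.
\item $\PP=B^{-q}-K^*A^pK$, with $0\leq p,q\leq1$, $p+q>0$ and $K$ injective. Then $\bm b$ is the spectrum of $M_{p,q}(A,B)$.
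\item $\PP=K^*A^pK-B^{-q}$, with $1\leq p\leq2$, $-1\leq q\leq0$ and $p+q>0$. Then $\bm a$ is the spectrum of $M_{p,q}(A,B)$.
\item $\PP=\sum_jA_j^p-I$, with $1\leq p\leq2$. Then $\bm a$ is the spectrum of $(\sum_jA_j^p)^{1/p}$.
\item $\PP=X^*B^{-q}X-C^r$, with $0\leq q,r\leq1$ and $q+r<2$. Then $\bm a$ consists of the singular values of $B^{-q/2}XC^{-r/2}$ raised to the power $2/(2-q-r)$.
\item $\PP=\sum_jK_j^*A_j^{p_j}K_j-\sum_lL_l^*B_l^{r_l}L_l$, with $0\leq r_l<1\leq p_j\leq2$ and $\sum_lL_l^*L_l\succ0$. The exponents may all be different, and then $\bm a$ has no closed form in general.
\end{enumerate}

\subsection{Main Results}

\begin{thm}[Supporting pencils]\label{thm:Main}
Let $\PP:\Omega\to\HH^n$ be completely convex and admissible, and let $x_0\in\Omega$.
\begin{itemize}
\item[(i)] There is a linear map $\Lambda:\mathcal V\to\HH^n$ with $\Lambda(x_0)=\diag\,\bm a(x_0)$ and
\[
a_i(x)\geq\lambda_i^\da(\Lambda(x)),\qquad x\in\Omega,\quad1\leq i\leq n.
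\]
\item[(ii)] The number $k$ of upper roots is the same at all points of $\Omega$. If $k\geq1$, there is a linear map $\Lambda:\mathcal V\to\HH^k$ with $\Lambda(x_0)=\diag\,\bm b(x_0)$ and
\[
b_i(x)\leq\lambda_i^\ua(\Lambda(x)),\qquad x\in\Omega,\quad1\leq i\leq k.
\]
\end{itemize}
\end{thm}

\begin{corollary}\label{cor:Forms}
Let $\PP$ be completely convex and admissible. For all $x,y\in\Omega$ there are unitary matrices $U,V,U',V'$ such that
\begin{align}
\diag\,\bm a(x+y)&\preceq U\,\diag\,\bm a(x)\,U^*+V\,\diag\,\bm a(y)\,V^*,\label{eqt:OrbitA}\\
\diag\,\bm b(x+y)&\succeq U'\,\diag\,\bm b(x)\,U'^*+V'\,\diag\,\bm b(y)\,V'^*.\label{eqt:OrbitB}
\end{align}
Consequently $\phi(\bm a(x))$ is convex on $\Omega$ for every monotone convex symmetric form $\phi$, and $\phi(\bm b(x))$ is concave on $\Omega$ for every monotone concave symmetric form $\phi$.
\end{corollary}

Examples 1 and 2 give the concavity of the functions \eqref{eqt:Lieb} and the two main theorems of \cite{Huang}. Smaller outer powers are absorbed into $\phi$. A general $K$ is reached by replacing $A$ with $A\oplus(\trace[A])I_n$, perturbing $K$ to an injective matrix, and passing to the limit in \eqref{eqt:OrbitB}. Example 3 with $\phi(\bm z)=\sum_iz_i^s$, $s\geq1$, is the Carlen--Frank--Lieb conjecture. Example 4 gives the matrix Minkowski inequality
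\[
\Big(\sum_j(A_j+B_j)^p\Big)^{\frac1p}\preceq U\Big(\sum_jA_j^p\Big)^{\frac1p}U^*+V\Big(\sum_jB_j^p\Big)^{\frac1p}V^*,\qquad1\leq p\leq2,
\]
whose trace is the inequality of \cite{CarlenLieb}. Trace versions of Example 5 are studied in \cite{Lieb,Zhang2}.

Every choice of operator convex functions also yields a quantum divergence of several states.

\begin{corollary}\label{cor:DPI}
Let $f_1,\dots,f_m$ be continuous and operator convex on $[0,\infty)$, with $\sum_jf_j(0)<0$. For $A_1,\dots,A_m\in\HH^n_+$, let $Q(A_1,\dots,A_m)$ be the sum of the positive roots of $\det\sum_jf_j(A_j/t)=0$. Then every completely positive trace preserving map $\mathcal N$ satisfies
\[
Q\big(\mathcal N(A_1),\dots,\mathcal N(A_m)\big)\leq Q(A_1,\dots,A_m).
\]
\end{corollary}

Formula \eqref{eqt:Sum} allows completely positive maps to be applied to the matrices $f_l(A_{j_l})$. Hiai \cite{Hiai1,Hiai2} works more generally with maps that are only positive. The next theorem covers the whole convex range in that setting.

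\begin{thm}\label{thm:Positive}
Let $1\leq p\leq2$, $-1\leq q\leq0$ and $p+q>0$. Let $\Phi$ and $\Psi$ be positive linear maps from matrix algebras into $\mathbb C^{n\times n}$, and put
\[
M(A,B)=\big(\Psi(B^q)^{\frac12}\,\Phi(A^p)\,\Psi(B^q)^{\frac12}\big)^{\frac1{p+q}}.
\]
For all positive definite $A,A',B,B'$ there are unitary matrices $U,V$ such that
\[
M(A+A',B+B')\preceq U\,M(A,B)\,U^*+V\,M(A',B')\,V^*.
\]
In particular, $\phi(M(A,B))$ is jointly convex for every monotone convex symmetric form $\phi$. This includes $\|M(A,B)^s\|$ for every unitarily invariant norm and every $s\geq1$.
\end{thm}

The last two theorems mark the limits of these results. The first concerns the inner function.

\begin{thm}\label{thm:Converse}
Let $f:(0,\infty)\to\mathbb R$ be continuous and strictly increasing. Given an isometry $K\in\mathbb C^{N\times n}$ and $H\in\HH^n$ with spectrum in the range of $f$, let $Q_{H,K}(A)$ be the sum of the $n$ roots of
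\[
\det\big[K^*f(A/t)K-H\big]=0,\qquad A\in\HH^N_{++}.
\]
Then $Q_{H,K}$ is concave for all $N,n,H,K$ if and only if $f$ is operator concave. It is convex for all $N,n,H,K$ if and only if $f$ is operator convex.
\end{thm}

For $f=\log$ and $K=I$ we have $Q_{H,K}(A)=\trace[\exp(\log A-H)]$.

The second concerns the exponents and the outer function. The spectrum of $M_{p,q}$ is unchanged under $(p,q,K)\mapsto(-p,-q,(K^*)^{-1})$, and under exchanging $(A,p)$ with $(B,q)$ and $K$ with $K^*$. So if $pq(p+q)\neq0$ we may assume $p\geq q>-p$. Any further outer power can be absorbed into $\phi$, and convexity is covered by changing the sign of $\phi$.

\begin{thm}\label{thm:Classification}
Fix $n\geq2$ and exponents $p\geq q>-p$ with $q\neq0$. Let $\phi$ be a nonconstant symmetric form on $\mathbb R^n_{++}$. The function $\phi(M_{p,q}(A,B))$ is jointly concave on $\HH^n_{++}\times\HH^n_{++}$ for every invertible $K\in\mathbb C^{n\times n}$ if and only if $\phi$ is concave and one of the following holds:
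\begin{itemize}
\item[(i)] $0<q\leq p\leq1$ and $\phi$ is monotone;
\item[(ii)] $1\leq p\leq2$, $-1\leq q<0$ and $-\phi$ is monotone;
\item[(iii)] $q>0$, $\phi$ is monotone, and $\phi(\bm z)$ depends only on the product $z_1\cdots z_n$.
\end{itemize}
\end{thm}

Thus, outside the two ranges where the trace works, the only functions that work are functions of the determinant.

\section{Inertia and tangent pencils}\label{sec:Inertia}

Throughout this section $\PP$ is completely convex and admissible. We first record two consequences of \eqref{eqt:Jensen}. Taking the $C_r$ to be multiples of $I_k$ shows that each $\PP_k$ is convex in the L\"owner order, and hence continuous. Moreover,
\begin{equation}\label{eqt:DirectSum}
\PP_k(x_1\oplus\dots\oplus x_k)=\PP(x_1)\oplus\dots\oplus\PP(x_k),\qquad x_1,\dots,x_k\in\Omega.
\end{equation}
To see this, let $E$ be the right side minus the left side, and let $e_1,\dots,e_k$ be the standard basis of $\mathbb C^k$. Taking $C_r=e_r^*$ and $X_r=x_r$ in \eqref{eqt:Jensen} gives $E\succeq0$. Taking the single matrix $C=e_r$ and $X=x_1\oplus\dots\oplus x_k$ shows that the $r$th diagonal block of $E$ is negative semidefinite. Hence $E=0$.

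\begin{lemma}\label{lem:Count}
Let $x\in\Omega$. There are at most $n$ lower roots and at most $n$ upper roots at $x$. If $t$ lies below $J(x)$, then $n_+(\PP(x/t))$ is the number of lower roots greater than $t$. If $t$ lies above $J(x)$, it is the number of upper roots smaller than $t$.
\end{lemma}

\begin{proof}
Put $P(u)=\PP(ux)$ and choose $u_*$ with $P(u_*)\prec0$. Let $u$ lie strictly between $u_*$ and $u'$, and put $\tau=|u-u_*|/|u'-u_*|$. By convexity,
\[
P(u)\preceq\tau P(u')+(1-\tau)P(u_*)\prec\tau P(u').
\]
So on either side of $u_*$, each ordered eigenvalue of $P(u)/|u-u_*|$ increases strictly as $u$ moves away from $u_*$. It is continuous, and it is negative near $u_*$. Hence it has at most one zero on each side, and it is positive exactly beyond that zero. These zeros, with $t=1/u$, are the roots.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:Tangent}
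Let $x_0\in\Omega$. Let $t_1,\dots,t_k$, $k\geq1$, be either the lower roots at $x_0$, in which case we put $\sigma=1$, or the upper roots at $x_0$, in which case we put $\sigma=-1$. There are a linear map $\Lambda:\mathcal V\to\HH^k$ and a matrix $Z\in\mathbb C^{n\times k}$ such that $\Lambda(x_0)=\diag(t_1,\dots,t_k)$ and
\begin{equation}\label{eqt:Tangent}
\sigma\big(\Lambda(x)-I_k\big)\preceq Z^*\PP(x)Z\qquad\text{for all }x\in\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Put $u_i=1/t_i$ and $D=\diag(u_1,\dots,u_k)$. Choose $\xi_i\in\ker\PP(u_ix_0)$ so that the vectors belonging to each root form a basis of its kernel. Let $\Xi=[\xi_1,\dots,\xi_k]\in\mathbb C^{n\times k}$ and $\xi=\sum_ie_i\otimes\xi_i$. Consider the point
\[
X_0=D\otimes x_0=u_1x_0\oplus\dots\oplus u_kx_0\in\Omega^{(k)}.
\]
By \eqref{eqt:DirectSum} we have $\PP_k(X_0)\xi=0$.

The real function $g(X)=\xi^*\PP_k(X)\xi$ is convex on the open set $\Omega^{(k)}$ and vanishes at $X_0$. Let $\ell$ be a subgradient at $X_0$, so that $g(X)\geq\ell(X-X_0)$. Define a linear map $L:\mathcal V\to\HH^k$ by
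\[
\ell(\Gamma\otimes x)=\trace[\Gamma^TL(x)],\qquad\Gamma\in\HH^k .
\]
Put $L_0=L(x_0)$ and $W=\frac12(DL_0+L_0D)$.

Fix $x\in\Omega$ and $c\in\mathbb C^k$, and put $\Gamma=cc^*$. For small $\epsilon>0$ let $C_1=(I_k-\epsilon\Gamma)^{1/2}$ and $C_2=\sqrt\epsilon\,c^*$. Then $C_1^*C_1+C_2^*C_2=I_k$, and
\[
X_\epsilon:=C_1^*X_0C_1+C_2^*xC_2=X_0+\epsilon\Big(\Gamma\otimes x-\tfrac12(\Gamma D+D\Gamma)\otimes x_0\Big)+O(\epsilon^2).
\]
The subgradient inequality gives
\[
g(X_\epsilon)\geq\epsilon\,\trace\big[\Gamma^T(L(x)-W)\big]+O(\epsilon^2).
\]
On the other hand, \eqref{eqt:Jensen} gives
\[
g(X_\epsilon)\leq\xi^*C_1^*\PP_k(X_0)C_1\xi+\epsilon\,\xi^*\big(\Gamma\otimes\PP(x)\big)\xi
=\epsilon\,\trace\big[\Gamma^T\,\Xi^*\PP(x)\Xi\big]+O(\epsilon^2),
\]
where we used $\PP_k(X_0)\xi=0$ and $C_1=I_k+O(\epsilon)$. We let $\epsilon\to0$. Since $c$ is arbitrary,
\begin{equation}\label{eqt:Raw}
L(x)-W\preceq\Xi^*\PP(x)\Xi\qquad\text{for all }x\in\Omega.
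\end{equation}

We now test \eqref{eqt:Raw} on the ray through $x_0$. At $x=u_ix_0$ it says that
\[
E=\Xi^*\PP(u_ix_0)\Xi-u_iL_0+W\succeq0.
\]
Since $\PP(u_ix_0)\xi_i=0$, the $i$th column of $E$ has entries $E_{ji}=\frac12(u_j-u_i)(L_0)_{ji}$. In particular $E_{ii}=0$, so the whole column vanishes. Thus $(L_0)_{ji}=0$ whenever $u_j\neq u_i$. That is, $L_0$ is block diagonal with one block for each distinct root. It commutes with $D$, and $W=DL_0$.

Next take $x=u_*x_0$ with $\PP(u_*x_0)\prec0$. Then \eqref{eqt:Raw} reads
\[
(u_*I_k-D)L_0\preceq\Xi^*\PP(u_*x_0)\Xi .
\]
Each diagonal block on the right is negative definite, because the vectors belonging to one root are linearly independent. Also $\sigma(u_i-u_*)>0$ for all $i$. Therefore $\sigma L_0\succ0$ and $\sigma W\succ0$.

Finally put $R=(\sigma W)^{-1/2}$, $\Lambda(x)=\sigma RL(x)R$ and $Z=\Xi R$. Then $\Lambda(x_0)=D^{-1}$. Multiplying \eqref{eqt:Raw} by $R$ on both sides gives \eqref{eqt:Tangent}.
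\end{proof}

\section{Proof of main theorems}\label{sec:Proofs}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:Main}}]
(i) If there is no lower root at $x_0$, take $\Lambda=0$. Otherwise take $\Lambda$ and $Z$ from Lemma \ref{lem:Tangent} with $\sigma=1$. Applying \eqref{eqt:Tangent} to $x/t$ gives
\[
t^{-1}\Lambda(x)-I_k\preceq Z^*\PP(x/t)Z,\qquad t>0.
\]
Suppose $\mu=\lambda^\da_i(\Lambda(x))>0$. Then $n_+(\PP(x/t))\geq i$ for all $t\in(0,\mu)$. So the interval $(0,\mu)$ misses $J(x)$, and therefore lies below it. By Lemma \ref{lem:Count}, $a_i(x)>t$ for all $t<\mu$, that is, $a_i(x)\geq\mu$. Since all $a_i(x)$ are nonnegative, $\Lambda\oplus0_{n-k}$ has the required properties.

(ii) Let $k\geq1$ be the number of upper roots at $x_0$, and apply Lemma \ref{lem:Tangent} with $\sigma=-1$. Then
\[
I_k-t^{-1}\Lambda(x)\preceq Z^*\PP(x/t)Z,\qquad t>0.
\]
Let $i\leq k$ and $\mu=\lambda_i^\ua(\Lambda(x))$. Then $n_+(\PP(x/t))\geq i$ for all positive $t>\mu$. Since $J(x)$ is nonempty, we have $\mu>0$, and $(\mu,\infty)$ lies above $J(x)$. By Lemma \ref{lem:Count} there are at least $i$ upper roots at $x$, and $b_i(x)\leq\mu$. In particular, every $x$ has at least as many upper roots as $x_0$. As $x_0$ is arbitrary, their number is constant.
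\end{proof}

\begin{proof}[\rm\textbf{Proof of Corollary \ref{cor:Forms}}]
Apply Theorem \ref{thm:Main}(i) at $x_0=x+y$. Then $\diag\,\bm a(x+y)=\Lambda(x)+\Lambda(y)$. The eigenvalue inequalities give unitaries with $\Lambda(x)\preceq U\diag\,\bm a(x)U^*$ and $\Lambda(y)\preceq V\diag\,\bm a(y)V^*$. This proves \eqref{eqt:OrbitA}. Now apply \eqref{eqt:OrbitA} to $\tau x$ and $(1-\tau)y$, with $0<\tau<1$. If $\phi$ is monotone and convex, homogeneity gives
\begin{align*}
\phi\big(\bm a(\tau x+(1-\tau)y)\big)&\leq\phi\big(\tau\,U\diag\,\bm a(x)U^*+(1-\tau)\,V\diag\,\bm a(y)V^*\big)\\
&\leq\tau\phi(\bm a(x))+(1-\tau)\phi(\bm a(y)).
\end{align*}
For the upper roots, use part (ii) and reverse all inequalities.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Corollary \ref{cor:DPI}}]
We use the standard passage from convexity to monotonicity; see \cite{CFL}. The matrix $\sum_jf_j(A_j/t)$ is negative definite for large $t$, so all roots are lower roots. The proof of Lemma \ref{lem:Count} applies to semidefinite $A_j$ as well. It identifies the roots with strict sign changes of eigenvalues, so $\bm a$ is continuous. By Corollary \ref{cor:Forms} and continuity, $Q$ is convex on semidefinite tuples.

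The value of $Q$ is unchanged when all $A_j$ are conjugated by one isometry, since a zero block contributes no root. It is also unchanged under $A_j\mapsto A_j\otimes I_k/k$, which divides each root by $k$ and repeats it $k$ times. Write $\mathcal N(A)=\trace_2[VAV^*]$, where $V$ is an isometry and the second tensor factor has dimension $k$. Then $\mathcal N(A)\otimes I_k/k$ is the Haar average of $(I\otimes U)VAV^*(I\otimes U)^*$. The claim follows by convexity.
\end{proof}

For maps that are only positive, \eqref{eqt:Jensen} is not available. We use instead the theorem of Helton and Vinnikov \cite{HeltonVinnikov}, in the form given by Lewis, Parrilo and Ramana \cite{LPR}.

\begin{thm}[Helton--Vinnikov]\label{thm:HV}
Let $h(t,y,z)$ be a real homogeneous polynomial of degree $N$ with $h(1,0,0)=1$. Suppose that $t\mapsto h(t,y,z)$ has only real zeros for all real $y,z$. Then $h(t,y,z)=\det(tI_N-yY-zZ)$ for some real symmetric matrices $Y,Z$.
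\end{thm}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:Positive}}]
The conclusion passes to limits, since the unitary group is compact. So we may assume $1<p<2$ and $-1<q<0$. After adding $\epsilon\,\trace[\,\cdot\,]I_n$, we may also assume that $\Phi$ and $\Psi$ preserve positive definiteness. For $x>0$ we have, with positive constants $c$ and $c'$,
\[
x^p=c\int_0^\infty\frac{x^2}{x+s}\,s^{p-2}\,ds,\qquad x^q=c'\int_0^\infty\frac{s^q}{x+s}\,ds .
\]
Choose a sequence of Riemann sums $\sum_lw_lx^2/(x+s_l)$ and $\sum_lw_l'/(x+s_l)$, with $s_l,w_l,w_l'>0$, that converge to these functions pointwise. For one pair of sums and Hermitian $A,B$, put
\begin{gather*}
S(A,t)=\sum_lw_l\,\Phi\big(A^2(A+s_ltI)^{-1}\big),\qquad R(B,t)=\sum_lw_l'\,\Psi\big((B+s_ltI)^{-1}\big),\\
h(A,B,t)=\det\big(I_n-R(B,t)S(A,t)\big)\prod_l\big[\det(A+s_ltI)\det(B+s_ltI)\big]^n .
\end{gather*}
The product clears all denominators, and $RS$ is homogeneous of degree zero. For real $t$ the matrices $R$ and $S$ are Hermitian, so $\det(I_n-RS)$ is real. Hence $h$ is a real homogeneous polynomial in $(A,B,t)$, and $h(0,0,1)>0$.

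Let $\mathrm{Im}\,t>0$. The matrix $(B+s_ltI)^{-1}$ has negative definite imaginary part, and $A^2(A+s_ltI)^{-1}$ has negative semidefinite imaginary part. Positive maps commute with taking imaginary parts. So $\mathrm{Im}\,R\prec0$ and $\mathrm{Im}\,S\preceq0$. It follows that $R$ is invertible and $\mathrm{Im}(R^{-1}-S)\succ0$. Thus $h(A,B,t)\neq0$. Since $h$ is real, all its zeros in $t$ are real.

Now let $A,B\succ0$. For $t>0$, $h$ is a positive multiple of $\det G(t)$, where $G=R^{-1}-S$. Both $R$ and $S$ have negative definite derivative in $t$, so $G'(t)\succ0$. Consequently $\det G$ vanishes at each point to order exactly $\dim\ker G$, and $h$ has at most $n$ positive zeros, counted with multiplicity. Along the sequence of Riemann sums,
\[
G(t)\ \longrightarrow\ t^{1+q}\,\Psi(B^q)^{-1}-t^{1-p}\,\Phi(A^p).
\]
If $t$ is not an eigenvalue of $M(A,B)$, this limit is invertible, and its number of negative eigenvalues is the number of eigenvalues of $M(A,B)$ greater than $t$. So eventually $h(A,B,\cdot)$ has exactly $n$ positive zeros, and they converge to the eigenvalues of $M(A,B)$. Let $D(A,B)$ be the diagonal matrix of these zeros.

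Apply Theorem \ref{thm:HV} to $h(yA+zA',yB+zB',t)/h(0,0,1)$. We obtain symmetric matrices $Y$ and $Z$ such that the $n$ largest eigenvalues of $Y$, $Z$ and $Y+Z$ are the entries of $D(A,B)$, $D(A',B')$ and $D(A+A',B+B')$. Let the columns of $E$ be orthonormal eigenvectors of $Y+Z$ for its $n$ largest eigenvalues. By Cauchy interlacing, $\lambda_i^\da(E^*YE)\leq\lambda_i^\da(Y)$ for $i\leq n$, and likewise for $Z$. Hence
\[
D(A+A',B+B')=E^*YE+E^*ZE\preceq U\,D(A,B)\,U^*+V\,D(A',B')\,V^*
\]
for some unitaries $U,V$. Passing to the limit proves the inequality. The statement about symmetric forms follows as in Corollary \ref{cor:Forms}.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:Converse}}]
The matrix $K^*f(A/t)K-H$ decreases strictly in $t$. It is positive definite for small $t$ and negative definite for large $t$, so there are $n$ roots. If $f$ is operator convex, they are the lower roots of $\PP(A)=K^*f(A)K-H$. If $f$ is operator concave, they are the upper roots of $\PP(A)=H-K^*f(A)K$. In both cases Corollary \ref{cor:Forms} applies.

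Conversely, suppose that all $Q_{H,K}$ are convex. Let $A,B\in\HH^N_{++}$, let $C=\frac12(A+B)$, and let $v\in\mathbb C^N$ be a unit vector. Take $n=1$,
\[
K=\tfrac1{\sqrt2}(v\oplus v),\qquad H=\tfrac12v^*\big(f(A)+f(B)\big)v .
\]
Then $Q_{H,K}(A\oplus B)=Q_{H,K}(B\oplus A)=1$. So $Q_{H,K}(C\oplus C)\leq1$, which means $v^*f(C)v\leq H$. Thus $f$ is midpoint operator convex, and by continuity it is operator convex. In the concave case both inequalities are reversed.
\end{proof}

The classification needs one more lemma. It describes how a power greater than one degenerates near the boundary of the cone.

\begin{lemma}\label{lem:Limit}
Let $r>1$, $\alpha,\beta>0$ and $y\in\mathbb R$. Put
\[
A_\delta=\begin{pmatrix}\alpha&\delta^{r/2}y\\\delta^{r/2}y&\delta\beta\end{pmatrix},\qquad K_\delta=\begin{pmatrix}1&0\\0&\delta^{-r/2}\end{pmatrix}.
\]
Then $A_\delta$ is linear in $(\alpha,y,\beta)$ and positive definite for small $\delta>0$, and
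\[
\lim_{\delta\to0}K_\delta A_\delta^rK_\delta=Z_r(\alpha,y,\beta):=\begin{pmatrix}\alpha^r&\alpha^{r-1}y\\\alpha^{r-1}y&\alpha^{r-2}y^2+\beta^r\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Since $r>1$, we have $\det A_\delta=\delta\alpha\beta(1+o(1))$. The eigenvalues $\mu_1,\mu_2$ of $A_\delta$ tend to $\alpha$ and $0$. So $(A_\delta^r)_{11}\to\alpha^r$, and
\[
\delta^{-r/2}(A_\delta^r)_{12}=y\,\frac{\mu_1^r-\mu_2^r}{\mu_1-\mu_2}\ \longrightarrow\ \alpha^{r-1}y .
\]
The last entry is determined by $\det(K_\delta A_\delta^rK_\delta)\to(\alpha\beta)^r$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:Classification}}]
\emph{Sufficiency.} Cases (i) and (ii) are Corollary \ref{cor:Forms} applied to Examples 2 and 3. Put $\theta=p/(p+q)$. In case (iii) we have $0<\theta<1$ and $\phi(M)=\chi((\det M)^{1/n})$, where $\chi(t)=\phi(t,\dots,t)$ is concave and nondecreasing. Moreover, $(\det M_{p,q})^{1/n}$ is a positive multiple of $(\det A)^{\theta/n}(\det B)^{(1-\theta)/n}$. This is a weighted geometric mean of two positive concave functions, so it is concave.

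\emph{Concavity and monotonicity of $\phi$.} Assume from now on that $\phi(M_{p,q})$ is jointly concave for every invertible $K$. For $K=I$ and $A=B$ we have $M_{p,q}=A$. So $\phi$ is concave, and hence locally Lipschitz. Let $\phi$ be differentiable at $\bm z$. Starting from $A=B=\diag\,\bm z$, multiply the first entry of $A$ by $1+(1-\theta)\epsilon$ and the first entry of $B$ by $1-\theta\epsilon$. The first entry of $M_{p,q}$ is then multiplied by
\[
1-\tfrac12\theta(1-\theta)\epsilon^2+O(\epsilon^3).
\]
Concavity in $\epsilon$ forces $\theta(1-\theta)\,\partial_1\phi(\bm z)\geq0$. The factor $\theta(1-\theta)$ has the sign of $q$. So $\phi$ is monotone if $q>0$, and $-\phi$ is monotone if $q<0$.

\emph{The case $q>0$.} If $p\leq1$ we are in case (i), so let $p>1$. Fix $z_3,\dots,z_n>0$. For $Z\in\HH^2_{++}$ put
\[
\psi(Z)=\phi\big(Z^{\frac1{p+q}}\oplus\diag(z_3,\dots,z_n)\big).
\]
Use Lemma \ref{lem:Limit} with $r=p$, and take $A=A_\delta\oplus I_{n-2}$, $B=I_n$ and $K=K_\delta\oplus\diag(z_3,\dots,z_n)^{(p+q)/2}$. In the limit $\delta\to0$ we find that $\Theta(\alpha,y,\beta)=\psi(Z_p(\alpha,y,\beta))$ is concave. In particular,
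\begin{equation}\label{eqt:ThreePoints}
\Theta(\alpha,y,\beta)\geq\tfrac25\,\Theta\big(2\alpha,\tfrac52y,2\beta\big)+\tfrac35\,\Theta\big(\tfrac13\alpha,0,\tfrac13\beta\big).
\end{equation}
As $|y|\to\infty$, the eigenvalues of $Z_p(\alpha,y,\beta)$ are asymptotic to $\alpha^{p-2}y^2$ and $\alpha^2\beta^py^{-2}$. Passing to $(2\alpha,\frac52y,2\beta)$ multiplies these two quantities by $\frac{25}{16}2^p$ and $\frac{16}{25}2^p$. Both factors exceed one. Since $\phi$ is monotone, $\Theta(2\alpha,\frac52y,2\beta)\geq\Theta(\alpha,y,\beta)$ for large $|y|$. Then \eqref{eqt:ThreePoints} gives
\[
\Theta(\alpha,y,\beta)\geq\Theta\big(\tfrac13\alpha,0,\tfrac13\beta\big)\qquad\text{for large }|y| .
\]
A concave function on $\mathbb R$ that is bounded below is constant, so $\Theta$ does not depend on $y$. As $y$ varies, $Z_p(\alpha,y,\alpha)$ has determinant $\alpha^{2p}$, and its trace takes every value in $[2\alpha^p,\infty)$. Hence $\psi$ depends only on the determinant. So $\phi$ is unchanged when two of its variables are altered with their product fixed. It therefore depends only on $z_1\cdots z_n$, and we are in case (iii).

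\emph{The case $q<0$.} Here $\phi$ is concave and nonincreasing. It is therefore bounded on bounded subsets of $\mathbb R^n_{++}$. It is also Lipschitz there, because $|\partial_i\phi(\bm z)|\leq\phi(\bm z)-\phi(\bm z+e_i)$. So $\phi$ extends continuously to $\mathbb R^n_+$, and concavity persists for singular $K$. Put $\chi(t)=\phi(t,0,\dots,0)$. By symmetry and concavity, $\chi(t)\leq\phi(t/n,\dots,t/n)$. The right side tends to $-\infty$, since it is concave, nonincreasing and nonconstant. So $\chi$ is strictly decreasing for large $t$.

For $K=c\,e_ie_j^*$ with $c>0$ we have
\[
\phi\big(M_{p,q}(A,B)\big)=\chi\Big(\big[c^2(A^p)_{ii}(B^q)_{jj}\big]^{\frac1{p+q}}\Big).
\]
Taking $c$ large on any given segment, we see that the diagonal entries of $A^p$ and of $B^q$ are quasiconvex functions on $\HH^n_{++}$, and hence on $\HH^2_{++}$. Quasiconvexity means that all sublevel sets are convex, and it is preserved by pointwise limits. We exclude three ranges of exponents.

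If $0<p<1$, the matrices $A_\pm=\left(\begin{smallmatrix}1&\pm1/2\\\pm1/2&1\end{smallmatrix}\right)$ satisfy $(A_\pm^p)_{11}<1$, while their midpoint is $I_2$. This contradicts quasiconvexity.

If $p>2$, Lemma \ref{lem:Limit} shows that $\alpha^{p-2}y^2+\beta^p$ is quasiconvex. Letting $\beta\to0$, so is $\alpha^{p-2}y^2$. But the set $\{|y|\leq\alpha^{1-p/2}\}$ is not convex.

If $q<-1$, use Lemma \ref{lem:Limit} with $r=-q$. Then
\[
(A_\delta^q)_{11}=\big((K_\delta A_\delta^rK_\delta)^{-1}\big)_{11}\ \longrightarrow\ y^2\alpha^{-2}\beta^{-r}+\alpha^{-r},
\]
so this limit is quasiconvex. Set $\beta=\alpha$, replace $y$ by $Ly$, divide by $L^2$ and let $L\to\infty$. We find that $y^2\alpha^{-2-r}$ is quasiconvex. But the set $\{|y|\leq\alpha^{1+r/2}\}$ is not convex.

Therefore $1\leq p\leq2$ and $-1\leq q<0$, which is case (ii).
\end{proof}

\end{document}
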